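\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\pic}{\mathop{\rm Pic}\nolimits}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On Calabi--Yau threefolds with the same Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Three simply connected Calabi--Yau threefolds are constructed which are
diffeomorphic and have the same Gromov--Witten invariants in all genera, but are
neither birational nor deformation equivalent. Their fields of moduli are not
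abelian over $\Q$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is devoted to the following result.

\begin{theorem} Let $\theta_1,\theta_2,\theta_3$ be the complex roots of
$2\theta^3-2\theta-1$. The varieties $X_i=X_{\theta_i}$ defined in
Section~\ref{construction} are rigid, simply connected Calabi--Yau threefolds
with $h^{1,1}=20$ and torsion free cohomology. Moreover:
\begin{itemize}
\item For all $i,j$ there is an orientation preserving diffeomorphism
$\phi:X_i\rightarrow X_j$ which identifies the Chern classes and the K\"ahler
cones, and satisfies
\[N_{g,d}(X_i)=N_{g,\phi_*d}(X_j)\]
for every genus $g$ and every nonzero $d\in H_2(X_i,\Z)$.
\item For $i\neq j$, the threefolds $X_i$ and $X_j$ are neither birational nor
deformation equivalent.
\item If a variety birational or deformation equivalent to $X_i$ is defined over
a subfield $F\subset\C$, then $\theta_i\in F$. In particular, $F$ is not an
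abelian extension of $\Q$.
\end{itemize}
\label{main}
\end{theorem}

The threefold $X_\theta$ is a resolved quotient of a fibre product of two
elliptic surfaces, whose singular fibres are brought into coincidence by the
cubic equation. The $X_i$ are conjugate under automorphisms of $\C$, so their
enumerative invariants agree. A computation with vanishing cycles
(Theorem~\ref{topology}) shows that Wall's classification applies to them, and
this gives the diffeomorphisms. To tell them apart, I specialize to
characteristic $11$, where two of the roots collide. A birational map would
survive this specialization. However, the Hasse invariant vanishes at the double
root and not at the simple one (Proposition~\ref{hasse}).

Gross~\cite{gross} found diffeomorphic Calabi--Yau threefolds lying in different
deformation families. His examples are distinguished by their Gromov--Witten
invariants; see Ruan~\cite{ruan} and Wilson~\cite{wilson}. This leaves the
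problem of whether the smooth manifold together with all these invariants
determines the family. Theorem~\ref{main} gives a negative answer, even up to
birational equivalence. It remains negative up to complex conjugation, since one
of the $\theta_i$ is real. I have not been able to settle the corresponding
symplectic problem, which goes back to Wilson: are symplectically deformation
equivalent Calabi--Yau threefolds always deformation equivalent?

\begin{question} Are the $X_i$, with their K\"ahler forms, symplectically
deformation equivalent?
\end{question}

If they are, then Wilson's problem has a negative answer. If they are not, then
Gromov--Witten invariants fail to detect the symplectic deformation type of a
Calabi--Yau threefold.

Several ingredients are borrowed. The comparison of a variety with its conjugates
goes back to Serre~\cite{serre}, and Calabi--Yau fibre products were introduced
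by Schoen~\cite{schoen}. Rigid Calabi--Yau threefolds given over quadratic fields
appear in the work of Cynk, van Straten and Sch\"utt~\cite{cvs,csvs}, and the
first of these papers also studies their reduction at a ramified prime. These are
the closest earlier examples known to me. I know of no earlier Calabi--Yau
threefold whose deformation class was shown to have no member over an abelian
extension of $\Q$. The fibre product used here has nodes which are not resolved
by blowing up components of fibres; I remove them by passing to a quotient of the
kind studied by Davies~\cite{davies}. The specialization argument is that of
Matsusaka and Mumford~\cite{mm}. A version for isomorphisms was used by
Szendr\H oi~\cite[Section 4]{szendroi} to separate Calabi--Yau threefolds with
the same rational Hodge structure.

\vspace{0.1in}

\noindent
{\bf Notation and conventions} \ Here a {\it Calabi--Yau threefold} is a smooth
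complex projective threefold $X$ with trivial canonical bundle and $b_1(X)=0$. It
is {\it rigid} if $h^{2,1}(X)=0$. Deformation equivalence is generated by smooth
families of compact K\"ahler manifolds over connected bases. The Gromov--Witten
invariant $N_{g,d}(X)$ is the degree of the virtual class~\cite{behrend} of the
space of unpointed stable maps of genus $g$ and class $d$. Homology is integral
unless stated otherwise, and $e$ denotes the Euler number.

\section{The construction}
\label{construction}

I work over the ring $R=\Z[1/42][\theta]/(2\theta^3-2\theta-1)$. Put
$s=\theta^2-1$, so that $2s\theta=1$. Let $t$ be a coordinate on $\P^1$, write
$z=t-\theta$, and define
\[a=z^2-z-2s^2,\qquad b=s^3(t^2-1),\qquad c=a^2-4b.\]
Since $4b=4s^3z^2+4s^2z+4s^4$ and $4s^3+4s^2=(2s\theta)^2=1$, one finds
\[c=z^3(z-2).\]
Let $\iota(t)=1+\theta-t$, and let $\bar a,\bar b,\bar c$ be the composites of
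$a,b,c$ with $\iota$. Consider the Weierstrass equations
\[
S:\ y^2=x(x^2+ax+b),\qquad\quad
S':\ {y'}^2=x'({x'}^2-2\bar ax'+\bar c).
\]
Let $\tau$, $\tau'$ be their sections $(0,0)$, of order two. The fibre of $S'$
over $t$ is the quotient by $\tau$ of the fibre of $S$ over $\iota(t)$, and
$\tau'$ generates the kernel of the dual isogeny.

Up to units, the discriminants are $b^2c$ and $\bar c^2\bar b$. Both surfaces
have their singular fibres over
\[\Sigma=\{\infty,\,-1,\,1,\,\theta,\,\theta+2\}.\]
These five sections of $\P^1_R$ are disjoint: $\theta\pm1$ divides the unit $s$,
and $\theta+3$ divides $49$. The types of the singular fibres are therefore the
same at every point of ${\rm Spec}\,R$:
\[
\begin{array}{c|ccccc}
 &\infty&-1&1&\theta&\theta+2\\ \hline
S&\underline{I_4}&\underline{I_2}&\underline{I_2}&I_3&I_1\\
S'&I_2&\underline{I_2}&\underline{I_6}&I_1&I_1
\end{array}
\]
A fibre is underlined if the section of order two passes through the node of the
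Weierstrass cubic. From now on $S$ and $S'$ denote the minimal resolutions, which
are smooth families of rational elliptic surfaces over $R$. Near a singular fibre
they are modelled on Tate curves, and translation by a section is an
automorphism~\cite[Chapters II and VII]{dr}. On an underlined fibre, translation
by the section of order two rotates the polygon through a half turn and has no
fixed point. On the other singular fibres it acts as $-1\in{\mathbb G}_m$ on each
component, and fixes exactly the nodes.

Let $Z=S\times_{\P^1}S'$, with the involution $g$ given by translation by
$(\tau,\tau')$. The singular points of $Z$ are the pairs of nodes of fibres. They
are ordinary double points, with local equation $uv=u'v'$. As the anticanonical
classes of $S$ and $S'$ are those of fibres, adjunction shows that the dualizing
sheaf of $Z$ is trivial~\cite{schoen}. It is generated by the $g$-invariant form
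\[\Omega=dt\wedge\frac{dx}{y}\wedge\frac{dx'}{y'}.\]

\begin{proposition} The quotient $Z/\langle g\rangle$ has a resolution
${\mathcal X}$ which is smooth and projective over $R$, and on which $\Omega$ is
regular and nowhere zero. For a complex root $\theta$, the corresponding
threefold $X_\theta$ has Euler number $40$, and the fibres of
$f:X_\theta\rightarrow\P^1$ over $\Sigma$ have $20$ components in total.
\label{resolution}
\end{proposition}
\begin{proof} Over each of $\infty,-1,1$ both polygons have an even number of
sides. Number the sides cyclically, giving the identity component the number $0$,
and let $D_{ij}$ be the product of the $i$-th side of one polygon with the $j$-th
side of the other. Let $D$ be the sum, over these three fibres, of the $D_{ij}$
with $i+j$ even. The involution shifts $(i,j)$ by $(2,0)$, $(1,1)$ and $(1,3)$
respectively, so it preserves $D$. At each of the $8+4+12=24$ double points in
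these fibres, the ideal of $D$ is, in suitable coordinates,
\[(u,u')\cap(v,v')=(uv,uv',u'v)=\frac{v}{u'}\,(u,u')^2.\]
Hence the blowup of $D$ is an equivariant projective small resolution of these
points.

There remain four double points, lying over $\theta$ and $\theta+2$. They are
exactly the fixed points of $g$, which acts there as $-1$ on $(u,v,u',v')$.
Blow them up to obtain a smooth $\tilde Z$, with exceptional divisor $E$ a union
of four quadrics. The fixed locus of $g$ on $\tilde Z$ is $E$, so
${\mathcal X}=\tilde Z/\langle g\rangle$ is smooth and projective. Both the
divisor of $\Omega$ on $\tilde Z$ and the ramification divisor of
$\tilde Z\rightarrow{\mathcal X}$ equal $E$. Thus $\Omega$ has neither zeros nor
poles on ${\mathcal X}$. All these steps commute with base change.

Over $\C$, one has $e(Z)=28$, $e(\tilde Z)=28+24+4\cdot3=64$ and $e(E)=16$. So
$e(X_\theta)=(64+16)/2=40$. In the order of the table, the fibres of $f$ have
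$4,2,6,6,2$ components.
\end{proof}

\section{The topology of the threefolds}

\begin{theorem} For each complex root $\theta$, the threefold $X_\theta$ is simply
connected and has torsion free cohomology. Its Hodge numbers are $h^{1,1}=20$ and
$h^{2,1}=0$.
\label{topology}
\end{theorem}

The proof needs two lemmas. For both of them, let $\theta$ be the real root. Then
$\theta>1$, so that $-1<1<\theta<\theta+2$. The closed upper half-plane with
$\Sigma$ removed is simply connected. Over it, the first homology groups of the
fibres of $S$ are identified with a single lattice $L$, and every $p\in\Sigma$
has a primitive vanishing cycle $\delta_p\in L$, defined up to sign. Define $L'$
and $\delta'_p$ likewise for $S'$.

\begin{lemma} There are bases $\alpha,\beta$ of $L$ and $\alpha',\beta'$ of $L'$,
and integers $k,k'$, such that $\tau=\alpha/2$, $\tau'=\beta'/2$ and the
vanishing cycles are
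\[
\begin{array}{c|ccccc}
p&\infty&-1&1&\theta&\theta+2\\ \hline
\delta_p&\beta&\beta&\alpha+\beta&\alpha&\alpha+2k\beta\\
\delta'_p&\beta'&\alpha'+k'\beta'&\alpha'&2\alpha'+\beta'&\beta'
\end{array}
\]
\label{cycles}
\end{lemma}
\begin{proof} The fibre of $S$ is the double cover of the $x$-line branched at
$0$, $\infty$ and the roots $x_\pm$ of $x^2+ax+b$. Describe cycles by arcs joining
branch points. For real $t\notin[\theta,\theta+2]$ the roots are real, say
$x_-<x_+$. The polynomial $a$ cannot vanish where $b$ and $c$ are both positive.
It is positive near $\infty$ and negative at $\theta$. This gives the following
positions and vanishing arcs, where at $\infty$ one uses the coordinate $x/t^2$:
\[
\begin{array}{llll}
t<-1:&x_-<x_+<0,\quad&\delta_\infty=[x_+,0],&\delta_{-1}=[x_+,0];\\
-1<t<1:\quad&x_-<0<x_+,&\delta_{-1}=[0,x_+],&\delta_1=[x_-,0];\\
1<t<\theta:&0<x_-<x_+,&\delta_1=[0,x_-],&\delta_\theta=[x_-,x_+];\\
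t>\theta+2:&x_-<x_+<0,&\delta_{\theta+2}=[x_-,x_+],\quad&\delta_\infty=[x_+,0].
\end{array}
\]
Thus $\delta_\infty=\pm\delta_{-1}$, and $\delta_{-1},\delta_1$ form a basis. When
$t$ goes half way round $1$, the root $x_-$ goes half way round $0$. So
$\delta_\theta$, transported to the interval $(-1,1)$, is an arc from $x_-$ to
$x_+$ passing on one side of $0$. Hence $\delta_\theta=\pm\delta_{-1}\pm\delta_1$.
Take $\alpha=\delta_\theta$ and $\beta=\pm\delta_{-1}$, with the sign chosen so
that $\delta_1=\pm(\alpha+\beta)$.

Over $\theta$ and $\theta+2$ the section $\tau$ is the element $-1$ of the identity
component $\C^*$. So it is half of the vanishing cycle at both points, which gives
$\tau=\alpha/2$ and $\delta_{\theta+2}\equiv\alpha$ modulo $2L$. As
$\delta_{\theta+2}$ meets $\delta_\infty$ once, the first row follows.

The same argument gives a first row of the same shape over the lower half-plane,
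with its own basis $\alpha,\beta$ and an integer $k'$. Now $\iota$ exchanges the
half-planes and fixes $\infty$. It also exchanges $1$ with $\theta$, and $-1$ with
$\theta+2$. Therefore $L'$ has the basis $\alpha'=\alpha/2$, $\beta'=\beta$, and
$\delta'_p$ is the primitive vector proportional to $\delta_{\iota(p)}$. This is
the second row. The kernel of the dual isogeny is generated by $\beta'/2$.
\end{proof}

Write $X=X_\theta$. A smooth fibre $A$ of $f$ is an abelian surface with
\[\Lambda=H_1(A)=(L\oplus L')+\Z\gamma,\qquad\gamma=(\alpha+\beta')/2.\]
The vectors $\alpha,\beta,\alpha',\gamma$ form a basis of $\Lambda$. Let
$W_p\subset\Lambda$ be the saturation of $\langle\delta_p,\delta'_p\rangle$. It is
the lattice of invariants of the local monodromy $T_p$. By Lemma~\ref{cycles},
\[
\begin{array}{ll}
W_\infty=\langle\beta,\beta'\rangle,&
W_{-1}=\langle\beta,\alpha'+k'\beta'\rangle,\\
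W_1=\langle\alpha+\beta,\alpha'\rangle,\qquad&
W_\theta=\langle\alpha,\gamma+\alpha'\rangle.
\end{array}
\]
In particular,
\begin{equation}
\Lambda=W_1\oplus W_\theta.
\label{split}
\end{equation}
Further, the sum of the groups $\wedge^2W_p$ in $\wedge^2\Lambda=H_2(A)$ contains,
in turn, $\beta\wedge\beta'=2\beta\wedge\gamma+\alpha\wedge\beta$,
$\beta\wedge\alpha'$, $\alpha\wedge\alpha'$ and $\alpha\wedge\gamma$. Hence
\begin{equation}
H_2(A)\Big/\sum_{p\in\Sigma}\wedge^2W_p\ \mbox{ is generated by }
\beta\wedge\gamma\mbox{ and }\alpha'\wedge\gamma.
\label{two}
\end{equation}

Choose small disjoint discs $\Delta_p$ around the points of $\Sigma$, and let $U$
be the complement of their interiors. Regard $\Lambda$ as a local system on $U$.

\begin{lemma} The cokernel $P$ of
$\bigoplus_pW_p=H_1(\partial U,\Lambda)\rightarrow H_1(U,\Lambda)$ is free of rank
two.
\label{parabolic}
\end{lemma}
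\begin{proof} By~(\ref{split}) the monodromy has no nonzero invariants. Since
$\Lambda\otimes\Q$ is self-dual, the coinvariants are finite. As $e(U)=-3$, the
group $H_1(U,\Lambda)$ has rank $12$. The map in question is injective, because
$H_2(U,\partial U;\Lambda)\cong H^0(U,\Lambda)=0$. So $P$ has rank two.

Lefschetz duality identifies $P$ with the kernel of
$H^1(U,\Lambda)\rightarrow H^1(\partial U,\Lambda)$. A torsion class in
$H^1(U,\Lambda)$ is represented by a cocycle $T\mapsto(T-1)\lambda$ with
$\lambda\in\Lambda\otimes\Q$. It vanishes on $\partial\Delta_p$ if and only if
$\lambda\in\Lambda+W_p\otimes\Q$. By~(\ref{split}), these conditions for $p=1$ and
$p=\theta$ force $\lambda\in\Lambda$, and then the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topology}] Assume first that $\theta$ is real.
For $p\in\Sigma$ let $G_p=W_p\otimes\C^*$. The Tate uniformizations of $S$ and
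$S'$ give a map $(\C^*)^2\times\Delta_p\rightarrow Z$ onto the identity components
of the smooth loci of the fibres. It avoids the double points. So it induces a map
\[\psi_p:G_p\times\Delta_p\rightarrow X\]
over $\Delta_p$; for $p=\theta,\theta+2$ one divides here by $(-1,-1)$. On the
first homology of a smooth fibre, $\psi_p$ induces the inclusion
$W_p\subset\Lambda$.

Over $p$, the map $G_p\rightarrow X$ is algebraic, so it extends to a smooth
projective rational surface $V\supset G_p$. This surface is simply connected. The
compact torus of $G_p$ is null-homologous in $V$, since it is disjoint from the
boundary curves and these generate $H^2(V)$. Consequently:
\begin{itemize}
\item[(i)] $W_p$ maps trivially to $\pi_1(X)$;
\item[(ii)] $\wedge^2W_p$ maps to zero in $H_2(X)$;
\item[(iii)] for a loop $\ell$ in $G_p$, the torus
$\psi_p(\ell\times\partial\Delta_p)$ is null-homologous in $X$, as it bounds
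$\psi_p(\ell\times\Delta_p)$.
\end{itemize}

Put $X_U=f^{-1}(U)$. The group $\pi_1(X_U)$ surjects onto $\pi_1(X)$. It is
generated by $\Lambda$ and by loops in the zero section, which is a sphere in $X$.
By (i) and~(\ref{split}), $X$ is simply connected. It is thus a Calabi--Yau
threefold, so $h^{2,0}=0$, and $e(X)=40$ reads
\begin{equation}
b_2(X)=20+h^{2,1}(X).
\label{euler}
\end{equation}

Intersection with the components of the singular fibres gives an exact sequence
\[H_2(X_U)\longrightarrow H_2(X)\stackrel{\rho}{\longrightarrow}
H_2(X,X_U)\cong\Z^{20}.\]
The five singular fibres are homologous, so the image of $\rho$ is free of rank at
most $16$. The fibration $X_U\rightarrow U$ gives another exact sequence
\[H_2(A)\longrightarrow H_2(X_U)\longrightarrow H_1(U,\Lambda)\longrightarrow0.\]
By (ii) and~(\ref{two}), the image of $H_2(A)$ in $H_2(X)$ has two generators. By
(iii), the quotient of $\ker\rho$ by this image is a quotient of $P$.
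Lemma~\ref{parabolic} now shows that $\ker\rho$ has four generators. Hence
$H_2(X)$ is generated by $20$ elements. Comparison with~(\ref{euler}) gives
$H_2(X)\cong\Z^{20}$ and $h^{2,1}(X)=0$. By Poincar\'e duality and universal
coefficients, the whole cohomology of $X$ is torsion free.

The other two threefolds are conjugate to $X$ under $\aut(\C)$. So they have the
same Hodge numbers and, by comparison with \'etale cohomology, the same Betti
numbers over every prime field. Thus their cohomology is torsion free too. Their
fundamental groups are again quotients of the fundamental group of a smooth fibre,
hence abelian, hence trivial.
\end{proof}

\section{The fibres in characteristic eleven}

Modulo $11$ there is a factorization
\[2\theta^3-2\theta-1\equiv2(\theta-2)^2(\theta+4).\]
Let $Y_2$ and $Y_{-4}$ be the corresponding fibres of ${\mathcal X}$ over
$\bar\F_{11}$. They are smooth projective threefolds, and on each of them $\Omega$
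spans the regular three-forms.

\begin{proposition} The Cartier operator kills $\Omega$ on $Y_2$ but not on
$Y_{-4}$. In particular, $Y_2$ and $Y_{-4}$ are not birational.
\label{hasse}
\end{proposition}
\begin{proof} The second statement follows from the first, since the space of
regular three-forms with its Cartier operator is a birational invariant of smooth
projective threefolds.

The operator can be computed in the function field of the separable double cover
$Z$. If $Q$, $Q'$ are the right hand sides of the two Weierstrass equations, then
\[\Omega=(yy')^{-11}\,(QQ')^5\,dt\wedge dx\wedge dx'.\]
Only those monomials of $(QQ')^5$ contribute whose three exponents are congruent
to $10$ modulo $11$. The degree in $x$ is $15$, and the coefficient of $x^{10}$ in
$Q^5$ is
\[h=a^5+20a^3b+30ab^2=a(a^2-3b)(a^2+b).\]
Modulo $11$, this expression is unchanged by $(a,b)\mapsto(-2a,a^2-4b)$. So the
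coefficient of ${x'}^{10}$ in ${Q'}^5$ is $h\circ\iota$. The product
$h\cdot(h\circ\iota)$ has degree $20$ in $t$. Therefore the Cartier operator sends
$\Omega$ to $H^{1/11}\Omega$, where $H$ is the coefficient of $t^{10}$ in this
product.

The same holds in the coordinate $w=t-(1+\theta)/2$, in which $\iota(w)=-w$.
Writing $h=\sum h_jw^j$, I obtain
\[H=2(h_0h_{10}-h_1h_9+h_2h_8-h_3h_7+h_4h_6)-h_5^2.\]
For $\theta=2$ one has $s=3$, $a=w^2-2w+2$, $b=5w^2+4w-2$, and
\[h=w^{10}+w^9-4w^8+2w^7+3w^6-3w^5-2w^4+2w^3-2w-4.\]
Hence $H=2(-4+2+0-4-6)-9=-33=0$. For $\theta=-4$ one has $s=4$, $a=w^2+4w+2$,
$b=-2w^2-5w+3$, and
\[h=w^{10}-2w^9-2w^8+2w^6-w^5-4w^4-5w^3+5w^2-3w-4.\]
Hence $H=2(-4-6-10-0-8)-1=-57\neq0$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

I use two known results. The first is Wall's classification~\cite{wall}, in the
form with a prescribed isomorphism; see also~\cite{jupp,zhubr}.

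\begin{theorem} Let $M$, $M'$ be closed, oriented, simply connected smooth spin
six-manifolds with torsion free homology and the same third Betti number. Every
isomorphism $H^2(M')\rightarrow H^2(M)$ which preserves the cup product cubic form
and the linear form given by $p_1$ is induced by an orientation preserving
diffeomorphism.
\label{wall}
\end{theorem}

The second is a form of the theorem of Matsusaka and Mumford~\cite{mm}.

\begin{theorem} Let ${\mathcal V}$, ${\mathcal V}'$ be smooth and projective over
the local ring of a finite prime of a number field, with geometrically connected
fibres. Suppose that the special fibre of ${\mathcal V}$ has trivial canonical
bundle. If the generic fibres are birational, then so are the special fibres.
\label{specialize}
\end{theorem}
\begin{proof} The special fibre $V_0$ of ${\mathcal V}$ defines a divisorial
valuation of the common function field. Its centre on ${\mathcal V}'$ lies in the
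special fibre $V'_0$. If the centre had codimension at least two in the regular
scheme ${\mathcal V}'$, then $V_0$ would be ruled by Abhyankar's
theorem~\cite[VI.1.2]{kollar}. This is impossible, as $V_0$ carries a nonzero
regular form of top degree. So the centre is $V'_0$, and the residue field of the
valuation is the function field of both special fibres.
\end{proof}

The polynomial $2\theta^3-2\theta-1$ has no root modulo $3$ and has discriminant
$-44$. Its Galois group is therefore the symmetric group on three letters. An
element $\sigma\in\aut(\C)$ with $\sigma(\theta_i)=\theta_j$ conjugates $X_i$ to
$X_j$.

\begin{proposition} No two of $X_1,X_2,X_3$ are birational.
\label{notbir}
\end{proposition}
\begin{proof} Suppose that two of them are. Conjugating a birational map shows
that all three are birational to one another. They are then birational over some
number field containing the three roots. Choose a prime of this field above $11$.
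Two of the roots reduce to $2$ and the third to $-4$. By
Proposition~\ref{resolution} and Theorem~\ref{specialize}, the threefolds $Y_2$
and $Y_{-4}$ are birational. This contradicts Proposition~\ref{hasse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] The opening assertions are
Proposition~\ref{resolution} and Theorem~\ref{topology}.

Choose $\sigma$ with $\sigma(\theta_i)=\theta_j$. As $h^{0,1}=h^{0,2}=0$,
conjugation of line bundles gives an isomorphism
\[H^2(X_i)=\pic(X_i)\cong\pic(X_j)=H^2(X_j).\]
It preserves ampleness, triple intersection numbers, and intersection numbers with
$c_2$. Both manifolds are spin, with $p_1=-2c_2$ and $b_3=2$. By
Theorem~\ref{wall}, the isomorphism is induced by an orientation preserving
diffeomorphism $\phi$. It identifies the Chern classes, and also the K\"ahler
cones, which equal the ample cones. Since $H_2$ is torsion free, the class of a
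curve is determined by the degrees of line bundles on it. So $\sigma$ conjugates
the space of stable maps to $X_i$ of class $d$ to the space of stable maps to
$X_j$ of class $\phi_*d$. The virtual class is defined algebraically, and hence
$N_{g,d}(X_i)=N_{g,\phi_*d}(X_j)$.

A K\"ahler manifold deformation equivalent to $X_i$ is simply connected with
$c_1=0$ and $b_3=2$. So its canonical bundle is trivial, and its tangent bundle
has $H^1=0$. Every family of such manifolds is locally trivial. Thus a manifold
deformation equivalent to $X_i$ is isomorphic to $X_i$, and the second item
follows from Proposition~\ref{notbir}.

Finally, suppose that a variety birational to $X_i$ is defined over $F$. Then
$X_i$ is birational to its conjugate under every $\sigma\in\aut(\C/F)$. By
Proposition~\ref{notbir}, every such $\sigma$ fixes $\theta_i$, so
$\theta_i\in F$. The field $\Q(\theta_i)$ is not normal over $\Q$, so it lies in
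no abelian extension.
\end{proof}

\begin{remark}\rm Birational Calabi--Yau threefolds have the same Betti
numbers~\cite{flops}. Hence every Calabi--Yau threefold birational to $X_i$ is
rigid as well. It follows that distinct $X_i$ cannot be joined by any chain of
smooth Calabi--Yau threefolds in which each step is a deformation or a birational
map.
\end{remark}

\end{document}
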